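\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtl}{\widetilde}
\newcommand{\ovr}{\overline}
\newcommand{\fr}{\mathfrak}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Types of automorphism groups]{Upper semicontinuity of the types of automorphism groups of domains in $\CC^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a bounded domain $D$ in $\CC^n$ we attach a maximal compact subgroup $K$ of $\Aut_0(D)$ and the $K$-module $V=\fr{aut}(D)/\fr k$. We determine how the pair $(K,V)$ can change under small perturbations of $D$ in the Hausdorff metric. The result contains the theorem of Fridman, Ma and Poletsky that $\dim\Aut(D)$ is upper semicontinuous, and it proves their conjecture that the characteristic number $\dim V$ is upper semicontinuous too. We also show that every change permitted by our theorem occurs in some $\CC^n$.
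\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The biholomorphic self-maps of a bounded domain $D\subset\CC^n$ form a real Lie group $\Aut(D)$. Its identity component $\Aut_0(D)$ is diffeomorphic to $K\times\RR^k$, where $K$ is a maximal compact subgroup. The number $k=k(D)$ is called the \emph{characteristic number}. We study $K$ and $k$ on the space $\HH^n$ of bounded domains, where two domains are compared by the Hausdorff distance between their boundaries. A domain close to $D$ is always required to contain a fixed point $p\in D$. This excludes thin domains that merely run along $\partial D$, and it is also used in \cite{FMP}, where a ball common to all the domains is chosen.

In several other topologies the group of a nearby domain embeds in $\Aut(D)$ (see \cite{GK,Ma,FP}). In $\HH^n$ this fails even for identity components: a circle may turn into a line in the limit \cite[Example 3.2]{FMP}. Fridman, Ma and Poletsky proved the following substitute.

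\begin{Theorem}[\cite{FMP}]\label{T:old}
If $\wtl D$ is close enough to $D$ in $\HH^n$, then $\dim\Aut(\wtl D)\le\dim\Aut(D)$.
\end{Theorem}

They conjectured that $k(D)$ is upper semicontinuous as well, and proved this at domains with $k(D)=0$. Fridman and Ma \cite{FM} obtained the semicontinuity of the maximal dimension of an abelian subgroup. They also returned to the conjecture \cite[\S2.4]{FM} and pointed out a difficulty: closed subgroups isomorphic to $\RR$ may converge to a circle. Recently N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez and Zamora \cite{NSZ} proved the analogue of Theorem \ref{T:old} for non-collapsed equivariant Gromov--Hausdorff limits. In that setting Zamora \cite{Za} showed that the Lie algebra of the limit has an ideal of the dimension of the approximating groups, with nilpotent quotient. These theorems concern dimensions and Lie algebras, which do not determine $K$ or $k$.

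In this paper we prove the conjecture as part of a complete description of the possible changes. The \emph{type} of a connected Lie group $G$ is the isomorphism class of the pair $(K,V)$, where $K$ is a maximal compact subgroup and $V$ is the real $K$-module $\fr g/\fr k$. The type of $D$ is the type of $\Aut_0(D)$, so $k(D)=\dim V$. Every compact connected Lie group $K$ with a finite-dimensional real module $V$ is a type, namely that of $K\ltimes V$. We write
$$(\wtl K,\wtl V)\preceq(K,V)$$
if some compact connected Lie group $C$ can be embedded in both $\wtl K$ and $K$ in such a way that the $C$-module $(\wtl{\fr k}/\fr c)\oplus\wtl V$ is isomorphic to a submodule of $V$.

\begin{Theorem}\label{T:main}
Let $D\subset\CC^n$ be a bounded domain of type $(K,V)$. Then the type $(\wtl K,\wtl V)$ of every domain $\wtl D$ close enough to $D$ in $\HH^n$ satisfies $(\wtl K,\wtl V)\preceq(K,V)$.
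\end{Theorem}

In particular, $\dim\wtl K-\dim C+k(\wtl D)\le k(D)$. Since $\dim C$ is at most $\dim\wtl K$ and at most $\dim K$, and all three groups are connected, we get the following.

\begin{Corollary}\label{C:main}
Let $D$ and $\wtl D$ be as in Theorem \ref{T:main}.
\begin{enumerate}
\item $k(\wtl D)\le k(D)$. If equality holds, then $\wtl K$ embeds in $K$.
\item $\dim\Aut(\wtl D)\le\dim\Aut(D)$. If equality holds, then $K$ embeds in $\wtl K$.
\item If both equalities hold, then $\wtl D$ and $D$ have the same type. In particular, $\Aut_0(\wtl D)$ and $\Aut_0(D)$ are diffeomorphic.
\end{enumerate}
\end{Corollary}

The relation $\preceq$ cannot be replaced by a stronger one.

\begin{Theorem}\label{T:conv}
If $(\wtl K,\wtl V)\preceq(K,V)$, then for some $n$ there are domains $D_j\to D$ in $\HH^n$ with $\Aut_0(D_j)\cong\wtl K\ltimes\wtl V$ and $\Aut_0(D)\cong K\ltimes V$.
\end{Theorem}

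Thus a function of the type is upper semicontinuous on every $\HH^n$ if and only if it is monotone with respect to $\preceq$. In Theorem \ref{T:conv} the dimension $n$ depends on the types, and the domains are not claimed to be pseudoconvex.

To prove Theorem \ref{T:main} we take a maximal compact subgroup $P$ of the identity component of the limit of the groups $\Aut(D_j)$, and map it to $\Aut(D_j)$ by an almost homomorphism. We try to correct this map by averaging, as in the work of Grove, Karcher and Ruh \cite{GKR} and Kazhdan \cite{Ka}. The correction may be impossible, because at the scale of the error $\Aut(D_j)$ may look like a lattice in some directions. The obstruction is a homomorphism from $P$ to a torus, and on its kernel the correction goes through (Lemma \ref{L:step}). Each dimension of $P$ lost in this way is matched by a dimension of the limit group that does not come from the Lie algebras of $\Aut(D_j)$ (Theorem \ref{T:lift}). Theorem \ref{T:conv} is proved in Section \ref{S:real}.

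\section{Some basic facts}

By H.~Cartan's theorems (see \cite{Na}), $\dim\Aut(D)\le n^2+2n$, and the Lie algebra of $\Aut(D)$ consists of the $\RR$-complete holomorphic vector fields. The adjoint action is $\Ad(g)X=(g'X)\circ g^{-1}$.

In a connected Lie group every compact subgroup lies in a maximal one, and the maximal ones are connected and conjugate (see \cite{MZ}). The commutator subgroup of a compact connected Lie group is closed, connected and perfect. Borel homomorphisms between second countable Lie groups are continuous. All modules are real and finite-dimensional; those of compact groups are completely reducible.

In this section and the next we fix a bounded domain $D$ and domains $D_j$ such that:
\begin{itemize}
\item[(i)] $D$ and all $D_j$ lie in a ball $B(0,R)$;
\item[(ii)] each compact subset of $D$ lies in $D_j$ for large $j$;
\item[(iii)] each point of $\partial D$ is a limit of points $z_j\notin D_j$.
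\end{itemize}
Convergence in $\HH^n$ implies these conditions, and nothing more will be used. Let $\Gamma_j=\Aut(D_j)$ and let $\fr g_j$ be its Lie algebra. Fix a closed ball $B\subset D$ centered at $p$, and put $\|f\|=\sup_B|f|$. By Vitali's theorem, $\|g-h\|$ is a metric defining the topology of $\Aut(D)$.

To avoid repeated passage to subsequences, we take all limits in $j$ in these two sections along a fixed free ultrafilter. ``Almost all $j$'' and the symbols $O$, $o$ refer to this ultrafilter, and objects indexed by $j$ need only be defined for almost all $j$. Convergence of mappings is uniform on compacta in $D$. By Montel's theorem, every sequence of holomorphic mappings that is bounded on each compact subset of $D$ has a limit. We often use that $\sup_{x\in S_j}|f_j(x)|\to0$ if and only if $f_j(x_j)\to0$ for every choice of $x_j\in S_j$.

\begin{Lemma}\label{L:normal}
If $g_j\in\Gamma_j$ and $\lim g_j(p)\in D$, then $g=\lim g_j$ belongs to $\Aut(D)$ and $g_j^{-1}\to g^{-1}$.
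\end{Lemma}

\begin{proof}
Let $h=\lim g_j^{-1}$. Then $h\circ g=\id$ near $p$, so by Hurwitz's theorem the Jacobians of $g$ and $h$ have no zeros in $D$. Hence, for each $z\in D$, a fixed neighborhood of $g(z)$ lies in $g_j(D_j)=D_j$ for almost all $j$. By (iii), $g(z)\notin\partial D$. The connected set $g(D)$ meets $D$, so $g(D)\subset D$. Likewise $h(D)\subset D$, and then $g\circ h=h\circ g=\id$.
\end{proof}

The limits in Lemma \ref{L:normal} form a subgroup $L$ of $\Aut(D)$. By the identity theorem, an automorphism $g$ lies in $L$ if and only if $\inf_{h\in\Gamma_j}\|g-h\|\to0$. So $L$ is closed. We denote its identity component by $L_0$ and its Lie algebra by $\fr l$.

The estimate for vector fields in the next lemma is \cite[Lemma 2.4]{FMP}. We need it also for automorphisms that do not lie on short one-parameter arcs. The proof is Cartan's iteration argument.

\begin{Lemma}\label{L:est}
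For every compact $E\subset D$ there is a constant $\lambda$ such that, for almost all $j$, all $g\in\Gamma_j$ and all $X\in\fr g_j$,
$$\sup_E|g-\id|\le\lambda\|g-\id\|,\qquad \sup_E|X|\le\lambda\|X\|.$$
\end{Lemma}

\begin{proof}
Assume that $B\subset E$. Choose $r>0$ so that the closed $r$-neighborhood $E'$ of $E$ lies in $D$. By Montel's theorem and the identity theorem there is $\eta>0$ such that, for large $j$, every $f\in\Gamma_j$ with $\|f-\id\|\le\eta$ satisfies $|f-\id|\le r$ and $|f'-I|\le1/2$ on $E'$ (in the operator norm).

Put $\lambda=6R/\eta$. The first estimate is trivial if $\|g-\id\|>\eta$ or $g=\id$, so let $0<\|g-\id\|\le\eta$. Suppose that $\|g^i-\id\|\le\eta$ for $0\le i<m$. Let $z\in E$ and $w=g(z)-z$. The segment from $z$ to $g(z)$ lies in $E'$, so $|g^i(g(z))-g^i(z)-w|\le|w|/2$. Summing over $i$, we get
$$\tfrac12m|w|\le|g^m(z)-z|\le\tfrac32m|w|.$$
The middle term is at most $2R$. Hence there is a first $m$ with $\|g^m-\id\|>\eta$. For this $m$ we have $\eta<\frac32m\|g-\id\|$, and so $|w|\le4R/m\le\lambda\|g-\id\|$. For the second estimate take $g=\exp tX$, divide by $t$ and let $t\to0$.
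\end{proof}

A \emph{scale} is a sequence $\eps=(\eps_j)$ of positive numbers tending to $0$. For $g_j\in\Gamma_j$ we write $g_j\sim X$ at the scale $\eps$ if $(g_j-\id)/\eps_j\to X$. Let $A(\eps)$ be the set of all such $X$.

\begin{Lemma}\label{L:cone}
Let $\eps$ be a scale.
\begin{enumerate}
\item If $\|g_j-\id\|=O(\eps_j)$, then $g_j\sim X$ for some $X\in\fr l$.
\item If $g_j\sim X$, $h_j\sim Y$, and $f_j\in\Gamma_j$ converge to $f\in L$, then
$$g_jh_j\sim X+Y,\qquad g_j^{-1}\sim-X,\qquad f_jg_jf_j^{-1}\sim\Ad(f)X.$$
\item $A(\eps)$ is a closed $L$-invariant additive subgroup of $\fr l$. If $A^0(\eps)$ is its identity component and $A^1(\eps)$ is its linear span, then $L_0$ acts trivially on $A^1(\eps)/A^0(\eps)$.
\item If $\delta$ is a scale with $\delta_j=o(\eps_j)$, then $A^1(\delta)\subset A^0(\eps)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The limit $X$ exists by Lemma \ref{L:est}. Since $g_j=\id+\eps_jX+o(\eps_j)$ on compacta, the iterates of $g_j$ form an Euler scheme for $X$. So, for small $t\ge0$, the mappings $g_j^{[t/\eps_j]}$ converge on $B$ to the flow of $X$ at time $t$. By Lemma \ref{L:normal} their limit is an element $g^{(t)}$ of $L$. These elements depend continuously on $t$ and satisfy $g^{(s)}g^{(t)}=g^{(s+t)}$, so they extend to a one-parameter subgroup of $L$. Its generator equals $X$ on $B$, and hence on $D$.

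(2) Use Lemma \ref{L:normal}, Taylor's formula and the identities
\begin{gather*}
gh-\id=(g-\id)\circ h+(h-\id),\qquad g^{-1}-\id=-(g-\id)\circ g^{-1},\\
fgf^{-1}-\id=(f\circ g-f)\circ f^{-1}.
\end{gather*}

(3) By (1) and (2), $A(\eps)$ is an invariant subgroup of $\fr l$. It is closed because $X\in A(\eps)$ if and only if
\begin{equation}\label{e:dist}
\inf_{g\in\Gamma_j}\|X-(g-\id)/\eps_j\|\to0.
\end{equation}
Thus $A^0(\eps)$ is a subspace and $A(\eps)/A^0(\eps)$ is a lattice in $A^1(\eps)/A^0(\eps)$. The connected group $L_0$ preserves this lattice and therefore fixes it pointwise.

(4) Let $g_j\sim X$ at the scale $\delta$, let $t>0$ and put $m_j=[t\eps_j/\delta_j]$. Near $B$ the mapping $g_j$ moves points by $O(\delta_j)$, so $\max_{0\le i\le m_j}\|g_j^i-\id\|=O(\eps_j)$. Hence on $B$
$$g_j^{m_j}-\id=\sum_{i=0}^{m_j-1}(g_j-\id)\circ g_j^i=\eps_j(tX+o(1)).$$
So $\RR X\subset A(\eps)$, and $X\in A^0(\eps)$.
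\end{proof}

Let $\fr n$ be the space of limits of sequences $X_j\in\fr g_j$ with $\|X_j\|=O(1)$. These limits exist by Lemma \ref{L:est}. The next lemma is essentially the proof of Theorem \ref{T:old} in \cite{FMP}.

\begin{Lemma}\label{L:alg}
The space $\fr n$ is $L$-invariant and lies in $A^0(\eps)$ for every scale $\eps$. For almost all $j$ there are linear isomorphisms $I_j:\fr n\to\fr g_j$ such that $I_jX\to X$ for all $X\in\fr n$.
\end{Lemma}

\begin{proof}
Let $X_j\to X$ and $f_j\to f\in L$. Then $\Ad(f_j)X_j\to\Ad(f)X$ and $\exp(\eps_jX_j)\sim X$, which gives the first assertion. The dimension $d$ of $\fr g_j$ is the same for almost all $j$. Choose Auerbach bases $X_j^1,\dots,X_j^d$, so that $\|X_j^i\|=1$ and $\|\sum a_iX_j^i\|\ge\max|a_i|$. Their limits $X^1,\dots,X^d$ form a basis of $\fr n$, and we put $I_jX^i=X_j^i$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

Let $P$ be a maximal compact subgroup of $L_0$ and let $P'$ be its commutator subgroup. A \emph{lift} is a sequence of Borel maps $\phi_j:Q_j\to\Gamma_j$, where $Q_j$ is a closed subgroup of $P$ containing $P'$, such that
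$$\sup_{x\in Q_j}\|\phi_j(x)-x\|\to0.$$
The \emph{defect} of $\phi_j$ is
$$e(\phi_j)=\sup_{x,y\in Q_j}\|\phi_j(x)\phi_j(y)\phi_j(xy)^{-1}-\id\|.$$
For every choice of $x_j\in Q_j$ we have $\phi_j(x_j)\to\lim x_j$. So $e(\phi_j)\to0$ by Lemma \ref{L:normal}.

There is a lift with $Q_j=P$. Indeed, the $1$-Lipschitz functions $x\mapsto\inf_{g\in\Gamma_j}\|x-g\|$ tend to $0$ pointwise on $P$, hence uniformly. We can therefore take $\phi_j$ constant on the pieces of a finite Borel partition of $P$ of mesh $1/j$.

\begin{Lemma}\label{L:step}
Let $\phi_j:Q_j\to\Gamma_j$ be a lift with positive defects $\eps_j$, and let $a=\dim A^1(\eps)/A^0(\eps)$. Then there is a lift $\psi_j:Q_j^*\to\Gamma_j$ with $Q_j^*\subset Q_j$ and
$$\dim Q_j-\dim Q_j^*\le a,\qquad \sup_{Q_j^*}\|\psi_j-\phi_j\|=O(\eps_j),\qquad e(\psi_j)=o(\eps_j).$$
If $a=0$, then $Q_j^*=Q_j$.
\end{Lemma}

\begin{proof}
We omit $\eps$ from the notation and put $A_*=\{X\in A:\|X\|\le1\}$. This set is compact. Let
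$$u_j(x,y)=\phi_j(x)\phi_j(y)\phi_j(xy)^{-1}.$$
By Lemma \ref{L:cone}(1), the distance from $(u_j(x,y)-\id)/\eps_j$ to $A_*$ tends to $0$ uniformly in $x,y$. Let $c_j(x,y)$ be the first nearest point in an ordered finite $(1/j)$-net of $A_*$. Then $c_j$ is Borel, and $u_j(x_j,y_j)\sim\lim c_j(x_j,y_j)$ for every choice of $x_j,y_j\in Q_j$.

Associativity gives
$$u_j(x,y)\,u_j(xy,z)=\phi_j(x)u_j(y,z)\phi_j(x)^{-1}\,u_j(x,yz).$$
By Lemma \ref{L:cone}(2), it follows that
\begin{equation}\label{e:coc}
c_j(x,y)+c_j(xy,z)-\Ad(x)c_j(y,z)-c_j(x,yz)\to0
\end{equation}
uniformly in $x,y,z\in Q_j$. The left side takes values in $A$, and $A^0$ is open in $A$. So for almost all $j$ it takes values in $A^0$.

Using the normalized Haar measure, put
$$b_j(x)=\int_{Q_j}c_j(x,z)\,dz.$$
This is a Borel map into $A^1$ with $\|b_j(x)\|\le1$. Integrating (\ref{e:coc}) in $z$, we see that
$$s_j(x,y)=c_j(x,y)+b_j(xy)-\Ad(x)b_j(y)-b_j(x)$$
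takes values in $A^0$ and tends to $0$ uniformly. Now $c_j(x,y)\in A$, and $\Ad(x)b_j(y)-b_j(y)\in A^0$ by Lemma \ref{L:cone}(3). Therefore
$$b_j(xy)\equiv b_j(x)+b_j(y)\pmod A.$$
So $b_j$ induces a Borel, hence continuous, homomorphism from $Q_j$ to the $a$-dimensional torus $A^1/A$. Let $Q_j^*$ be its kernel. It has codimension at most $a$, it equals $Q_j$ when $a=0$, and it contains the perfect group $P'$. For $x\in Q_j^*$ we have $b_j(x)\in A_*$.

The convergence in (\ref{e:dist}) is uniform on $A_*$. Hence there are Borel maps $\beta_j:A_*\to\Gamma_j$, each with finitely many values, such that $\beta_j(X_j)\sim\lim X_j$ for every choice of $X_j\in A_*$. For $x\in Q_j^*$ define
$$\gamma_j(x)=\beta_j(b_j(x)),\qquad \psi_j(x)=\gamma_j(x)^{-1}\phi_j(x).$$
The difference $\psi_j(x)-\phi_j(x)=(\gamma_j(x)^{-1}-\id)\circ\phi_j(x)$ is $O(\eps_j)$ on $B$, uniformly in $x$, by Lemma \ref{L:est}. Finally,
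$$\psi_j(x)\psi_j(y)\psi_j(xy)^{-1}
=\gamma_j(x)^{-1}\bigl(\phi_j(x)\gamma_j(y)^{-1}\phi_j(x)^{-1}\bigr)u_j(x,y)\gamma_j(xy).$$
By Lemma \ref{L:cone}(2), for every choice of $x=x_j$ and $y=y_j$ in $Q_j^*$ this product is $\sim\lim s_j(x_j,y_j)=0$. Thus $e(\psi_j)=o(\eps_j)$.
\end{proof}

Call a lift \emph{reduced} if, for almost all $j$, either $e(\phi_j)=0$ or there is no Borel map $\psi:Q_j\to\Gamma_j$ with
\begin{equation}\label{e:red}
e(\psi)\le\tfrac12e(\phi_j),\qquad \sup_{Q_j}\|\psi-\phi_j\|\le e(\phi_j)^{1/2}.
\end{equation}

\begin{Lemma}\label{L:red}
Every lift can be replaced by a reduced lift, defined on the same groups $Q_j$, whose defects are not larger.
\end{Lemma}

\begin{proof}
Fix $j$. Replace the current map by a map $\psi$ as in (\ref{e:red}) for as long as the defect is positive and such a map exists. The total change is at most $4e(\phi_j)^{1/2}$, which tends to $0$.

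Suppose that the process does not stop. The successive values at a point $x\in Q_j$ then converge uniformly on $B$. For almost all $j$ they send $p$ into a fixed compact neighborhood of the orbit $P(p)$, contained in $D_j$. By Lemma \ref{L:normal} for the constant sequence $D_j$ and the identity theorem, they converge in $\Gamma_j$. The limit map is Borel and has defect $0$.
\end{proof}

\begin{Theorem}\label{T:lift}
There is a lift $\phi_j:Q_j\to\Gamma_j$ such that, for almost all $j$, the map $\phi_j$ is an injective continuous homomorphism and
$$\dim P-\dim Q_j\le\dim(\fr l/\fr n)^P,$$
where $(\fr l/\fr n)^P$ is the space of $P$-fixed vectors.
\end{Theorem}

\begin{proof}
Start from a reduced lift with $Q_j=P$. If its defects are positive for almost all $j$, they form a scale $\eps^1$, and we apply Lemma \ref{L:step}. The corresponding number $a=a_1$ is positive, since otherwise $\psi_j$ would satisfy (\ref{e:red}) for almost all $j$. Replace the new lift by a reduced one. If its defects are positive for almost all $j$, they form a scale $\eps^2=o(\eps^1)$, and we repeat the procedure. By Lemmas \ref{L:cone}(4) and \ref{L:alg} we obtain a chain of $P$-modules
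$$\fr l\supset A^1(\eps^1)\supsetneq A^0(\eps^1)\supset A^1(\eps^2)\supsetneq A^0(\eps^2)\supset\dots\supset\fr n.$$
So after finitely many steps we reach a lift whose defect is $0$ for almost all $j$.

At the $i$th step $\dim Q_j$ drops by at most $a_i=\dim A^1(\eps^i)/A^0(\eps^i)$, and $P$ acts trivially on this quotient. By complete reducibility, $\sum a_i\le\dim(\fr l/\fr n)^P$.

A Borel map of defect $0$ is a continuous homomorphism. The kernels are subgroups of $P$ that shrink to the identity, because $\sup\|\phi_j(x)-x\|\to0$. Since a Lie group has no small subgroups, they are trivial for almost all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If the theorem fails, there are domains $D_j$ satisfying (i)--(iii) whose types $(K_j,V_j)$ all violate $(K_j,V_j)\preceq(K,V)$. Take the lift from Theorem \ref{T:lift}, and let $C_j$ be the identity component of $Q_j$. It acts on $\fr g_j$ through $\phi_j$, and we identify $\fr c_j$ with its image in $\fr g_j$.

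First we compare $\fr g_j$ with $\fr n$. Let $\rho_j(x)=I_j^{-1}\Ad(\phi_j(x))I_j$. For every choice of $x_j\in C_j$ these operators on $\fr n$ satisfy $\rho_j(x_j)\to\Ad(\lim x_j)$. Hence the operators
$$\int_{C_j}\rho_j(x)\Ad(x)^{-1}\,dx$$
tend to the identity of $\fr n$. They intertwine $\Ad$ and $\rho_j$. So $\fr g_j\cong\fr n$ as $C_j$-modules for almost all $j$.

Fix such a $j$ for which Theorem \ref{T:lift} also applies. Write $C=C_j$ and $s=\dim P-\dim C$, and let $\RR^s$ denote the trivial module. Since $C\supset P'$, we have $\fr p\cong\fr c\oplus\RR^s$ as $C$-modules. By Theorem \ref{T:lift}, for some $C$-module $W$,
$$\fr l\cong\fr n\oplus\RR^s\oplus W\cong\fr c\oplus(\fr g_j/\fr c)\oplus\RR^s\oplus W\cong\fr p\oplus(\fr g_j/\fr c)\oplus W.$$
Cancelling $\fr p$, we see that $\fr g_j/\fr c$ embeds in $\fr l/\fr p$.

Choose the maximal compact subgroups so that $K\supset P$ and $K_j\supset\phi_j(C)$. By the maximality of $P$ we have $K\cap L_0=P$, so $\fr l/\fr p$ embeds in $V$. On the other hand, $\fr g_j/\fr c\cong(\fr k_j/\fr c)\oplus V_j$. Thus $(K_j,V_j)\preceq(K,V)$, a contradiction.
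\end{proof}

\section{Realization theorem and examples}\label{S:real}

We use three more standard facts.
\begin{itemize}
\item If $C$ is a closed subgroup of a compact Lie group $K$, then $C$ is the stabilizer of a vector in some $K$-module, and every $C$-module is contained in some $K$-module \cite[Ch.~0]{Br}.
\item A stably trivial real vector bundle over a compact manifold is trivial if its rank exceeds the dimension of the base \cite{Hu}.
\item If a closed subset of a domain in $\CC^n$ has zero $(2n-2)$-dimensional Hausdorff measure, then its complement is connected, and all holomorphic functions extend across it \cite{Sh}.
\end{itemize}

We cut automorphism groups down by deleting orbits, as was done for finite groups in \cite{FM}.

\begin{Lemma}\label{L:cut}
Let $\Omega\subset\CC^n$, $n\ge3$, be biholomorphic to a bounded domain. Let a connected Lie group $H$ act on $\Omega$ faithfully and properly by automorphisms. Suppose that the vector fields $X_1,\dots,X_d$ of a basis of $\fr h$ are linearly independent over $\CC$ at some point. Then every ball in $\Omega$ contains a nonempty compact set $F$ such that $\Omega\setminus HF$ is a domain, dense in $\Omega$, and $\Aut_0(\Omega\setminus HF)=H$.
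\end{Lemma}

\begin{proof}
The fields are independent on a dense open set. So the given ball contains a ball $B(q,r)$ on which they are independent. Let $\{e_l\}$ be a dense sequence of unit vectors, and let $F$ consist of $q$ and the points $q+2^{-i-l}re_l$, where $i,l\ge1$. This set is compact and countable. A real-analytic function on $B(q,r)$ that vanishes on $F$ vanishes identically.

The set $\Sigma=HF$ is closed in $\Omega$ and is a countable union of orbits of dimension at most $d\le n<2n-2$. Hence $\Omega\setminus\Sigma$ is a dense subdomain, and every complete holomorphic vector field $X$ on it extends to $\Omega$. Trajectories of $X$ starting outside $\Sigma$ never meet $\Sigma$, so those starting in $\Sigma$ stay there. The space $\Sigma/H$ is countable and metrizable, so each of the latter stays in one orbit.

Consequently the real exterior product $X\wedge X_1\wedge\dots\wedge X_d$ vanishes on $F$, and hence on $B(q,r)$. There $X=\sum f_iX_i$ with real functions $f_i$. They are holomorphic by Cramer's rule, and so they are constant. Thus $X\in\fr h$, which proves the lemma.
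\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}]
Let $G=K\ltimes V$ and $\wtl G=\wtl K\ltimes\wtl V$, and regard $C$ as a subgroup of both $K$ and $\wtl K$. We realize on domains the In\"on\"u--Wigner contraction \cite{IW} of $\wtl K$ along $C$. All modules carry invariant inner products, and we identify isomorphic modules isometrically.

\smallskip
1. \emph{The modules.} Choose a $\wtl K$-module $M$ and a vector $v\in M$ with stabilizer $C$. Let $\mathcal O=\wtl Kv$ and $T=\wtl{\fr k}v\cong\wtl{\fr k}/\fr c$. By hypothesis, $V\cong T\oplus\wtl V\oplus W$ for some $C$-module $W$. Enlarge $M$ so that it contains $W$ orthogonally to $T$. Then, as $C$-modules,
$$T\oplus\wtl V\subset V\subset M\oplus\wtl V.$$
Add to $V$ a $K$-module that contains the orthogonal complement of $V$ in $M\oplus\wtl V$. We get a $K$-module $S\supset V$ with a $C$-invariant orthogonal decomposition
$$S=M\oplus\wtl V\oplus Y.$$
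By adding a trivial summand to $S$ and $Y$ we can make $\dim Y$ as large as we wish. Put $m=\dim K+\dim Y$.

\smallskip
2. \emph{A real-analytic action of $\wtl K$.} Let $N=(\wtl K\times K)/C$, where $c(g,h)=(gc^{-1},ch)$. The group $\wtl K$ acts freely on $N$ from the left. The map $\pi:N\to\mathcal O$, $\pi[g,h]=gv$, is a principal $K$-bundle, so the bundle $\mathcal T=\ker d\pi$ is trivial.

Every $C$-module $E$ gives a vector bundle $(\wtl K\times K\times E)/C$ over $N$. This bundle is trivial if $E$ is a $K$-module or a $\wtl K$-module: use the map $[g,h,e]\mapsto h^{-1}e$ or $[g,h,e]\mapsto ge$, respectively. So by Step 1 the bundle $\mathcal Y$ given by $Y$ is stably trivial.

The manifold $N$ is homogeneous under $\wtl K\times K$. Hence, for large $\dim Y$, there is a real-analytic embedding $f:N\to\RR^m$. The bundles $\mathcal Y$ and $(N\times\RR^m)/df(\mathcal T)$ are stably trivial of rank $\dim Y$, so both are trivial once $\dim Y>\dim N$. Therefore there is a fiberwise linear map $\theta:\mathcal Y\to\RR^m$ such that $df\oplus\theta$ maps each fiber of $\mathcal T\oplus\mathcal Y$ isomorphically onto $\RR^m$. We may take $\theta$ real-analytic: view it as a $C$-equivariant function on $\wtl K\times K$, approximate it by matrix coefficients, and average over $C$.

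The map
$$\Psi:\mathcal Y\to\mathcal O\times\RR^m,\qquad \Psi[g,h,y]=\bigl(gv,\ f[g,h]+\theta[g,h,y]\bigr),$$
is injective on the zero section $N$ and is a local diffeomorphism along it. So for small $r$ it maps $\{|y|<r\}$ diffeomorphically onto an open set. Transfer the left action of $\wtl K$ to this set. Using the nearest-point retraction onto $\mathcal O$, which is analytic and equivariant, extend the action to a neighborhood of $\Psi(N)$ in $M\times\RR^m$. It has the form
\begin{equation}\label{e:act}
g(x,\zeta)=(gx,\sigma(g,x,\zeta)).
\end{equation}
Define $\iota$ by $\Psi[1,h,y]=(v,\iota(h,y))$. Then $\iota$ is an analytic open embedding of $K\times\{|y|<r\}$ in $\RR^m$. Since $[c,h,y]=[1,ch,cy]$, we have
\begin{equation}\label{e:eq}
\sigma(c,v,\iota(h,y))=\iota(ch,cy),\qquad c\in C.
\end{equation}

\smallskip
3. \emph{Complexification.} Extend (\ref{e:act}) holomorphically in $(x,\zeta)$. Since $\wtl K$ is compact, the extension is defined on one neighborhood of $\Psi(N)$ for all $g$, and the group law persists on a smaller connected neighborhood by the identity theorem. The union of the translates of a sufficiently small such neighborhood is a bounded domain $\mathcal U\subset M^\CC\times\CC^m$ on which $\wtl K$ acts by automorphisms.

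Let $K_\eta=K\exp\{i\xi:\xi\in\fr k,\ |\xi|<\eta\}\subset K^\CC$. For small $\eta$, the map $\iota$ extends to an injective holomorphic map on $K_\eta\times\{y\in Y^\CC:|y|<\eta\}$. We may assume that $(v,\iota(h,y))\in\mathcal U$ there, and (\ref{e:eq}) remains valid. The group $G$ acts freely and properly on
$$Z=K_\eta\times\{s\in S^\CC:\operatorname{dist}(s,V)<\eta\}$$
by $(g,u)(h,s)=(gh,gs+u)$. Write $s=(x,w,y)$ according to Step 1. Since $V$ is orthogonal to $Y$, we have $|y|<\eta$ on $Z$. So the map $(h,s)\mapsto(x,w,\iota(h,y))$ identifies $Z$ with a domain in
$$\CC^n=M^\CC\times\wtl V^\CC\times\CC^m.$$
We may assume that $n\ge3$. By (\ref{e:eq}), for $c\in C$, $\tau\in T$ and $u\in\wtl V$, the element $(c,\tau+u)$ of $G$ acts on $Z$ by
\begin{equation}\label{e:lim}
(x,w,\zeta)\mapsto(cx+\tau,\ cw+u,\ \sigma(c,v,\zeta)).
\end{equation}

\smallskip
4. \emph{The contraction.} For $t>0$ the group $\wtl G$ acts properly on the domain $\mathcal U_t=\{(x,w,\zeta):(v+x/t,\zeta)\in\mathcal U\}$ by
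$$\alpha_t(g,u)(x,w,\zeta)=\bigl(gx+t(gv-v),\ gw+u,\ \sigma(g,v+x/t,\zeta)\bigr).$$
Every compact set $E\subset Z$ lies in $\mathcal U_t$ for large $t$. We claim that
\begin{equation}\label{e:claim}
t_i\to\infty,\quad z_i\in\alpha_{t_i}(\wtl G)E,\quad z_i\to z\in\CC^n\quad\Longrightarrow\quad z\in GE.
\end{equation}
Indeed, write $z_i=\alpha_{t_i}(g_i,u_i)e_i$ with $e_i\in E$. The vectors $u_i$ and $t_i(g_iv-v)$ are bounded. Along a subsequence, $e_i\to e\in E$, $g_i\to c\in C$, $u_i\to u$ and $t_i(g_iv-v)\to\tau\in T$. Then $z$ is the image of $e$ under (\ref{e:lim}).

The point $(0,0,\iota(1,0))$ has trivial stabilizer both in $G$ and in $\wtl G$, and its orbits lie in $\RR^n$. So, for either action, the fields of a basis of the Lie algebra are linearly independent over $\CC$ at this point. By analyticity, on every invariant subdomain the action is faithful and these fields are independent somewhere.

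\smallskip
5. \emph{A bounded model.} For some $R'$, the domain $Z$ and all the sets $\alpha_t(\wtl G)E$ lie in
$$\Pi=\{(x,w,\zeta):|\im(x,w)|<\eta,\ |\zeta|<R'\}.$$
Choose a real vector $z_*=(0,0,\zeta_*)$ so long that $|\re(z+z_*)|\ge1+2|\im z|$ on $\Pi$. With the bilinear form $(z,z)=\sum z_i^2$, we have $|(z+z_*,z+z_*)|\ge\frac35|z+z_*|^2$ on $\Pi$. Hence the inversion
$$J(z)=\frac{z+z_*}{(z+z_*,z+z_*)}$$
maps $\Pi$ biholomorphically onto a bounded domain not containing $0$, and $J(z)\to0$ as $z\to\infty$ in $\Pi$.

\smallskip
6. \emph{The domains.} By Lemma \ref{L:cut} there is a dense subdomain $Z'=Z\setminus GF$, with $F\ne\emptyset$, such that $\Aut_0(Z')=G$. Exhaust $Z'$ by domains $\Omega_1\Subset\Omega_2\Subset\cdots$. The set $G\ovr\Omega_j$ is closed in $Z$ and misses $F$, so it does not cover $Z'$. We can therefore arrange that $\Omega_{j+1}$ contains a closed ball $B_j$ disjoint from $G\ovr\Omega_j$. By (\ref{e:claim}) we can choose $t_j$ so large that $\ovr\Omega_{j+1}\subset\mathcal U_{t_j}$ and
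$$\alpha_{t_j}(\wtl G)B_j\cap\ovr\Omega_j=\emptyset,\qquad
\alpha_{t_j}(\wtl G)\ovr\Omega_{j+1}\cap\{|z|\le j\}\subset Z'.$$
Apply Lemma \ref{L:cut} to the domain $\alpha_{t_j}(\wtl G)\Omega_{j+1}$ and the ball $B_j$. We obtain a domain $Z_j$ with
$$\Aut_0(Z_j)\cong\wtl G,\qquad \Omega_j\subset Z_j\subset Z'\cup\{|z|>j\}.$$

Put $D=J(Z')$ and $D_j=J(Z_j)$. Every compact subset of $D$ lies in $D_j$ for large $j$. If $V\ne0$, then $Z'$ is unbounded, so $0\in\partial D$, and the sets $D_j\setminus D$ shrink to $0\notin D_j$. If $V=0$, then $\wtl V=0$ and $\wtl K$ fixes $v$. In this case the $Z_j$ are uniformly bounded, and $D_j\subset D$ for large $j$.

In both cases all limits of points of $\partial D_j$ lie in $\partial D$. Also, each point of $\partial D$ lies outside $D_j$ for large $j$ and is a limit of points of $D_j$, so it is a limit of points of $\partial D_j$. Thus $D_j\to D$ in $\HH^n$.
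\end{proof}

It follows that the two inequalities in Corollary \ref{C:main} are the only restrictions on the dimensions and characteristic numbers.

\begin{Corollary}
Let $0\le k\le d$ and $0\le\wtl k\le\wtl d$ be integers. There exist $n$ and domains $D_j\to D$ in $\HH^n$ with
$$\dim\Aut(D_j)=\wtl d,\quad k(D_j)=\wtl k,\quad \dim\Aut(D)=d,\quad k(D)=k$$
if and only if $\wtl d\le d$ and $\wtl k\le k$.
\end{Corollary}

\begin{proof}
Necessity is Corollary \ref{C:main}. For sufficiency, apply Theorem \ref{T:conv} to tori $K$ and $\wtl K$ of dimensions $d-k$ and $\wtl d-\wtl k$ and to the trivial modules $\RR^k$ and $\RR^{\wtl k}$. Take for $C$ the smaller of the two tori.
\end{proof}

The last example shows that the module $V$ carries information that these numbers do not.

\begin{Example}
Domains with $\Aut_0(D_j)\cong SO(3)$ can converge to a domain with $\Aut_0(D)\cong SO(2)\ltimes\RR^2$, the group of motions of the plane. They cannot converge to a domain with $\Aut_0(D)\cong SO(2)\times\RR^2$, although these two groups are diffeomorphic and $\fr{so}(3)$ contracts to both Lie algebras.

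Indeed, if $(SO(3),0)\preceq(SO(2),V)$ and $\dim V=2$, then $C$ must be a circle and $V\cong\fr{so}(3)/\fr c$ must be its standard module. Conversely, the standard module satisfies this relation. Now apply Theorems \ref{T:main} and \ref{T:conv}.
\end{Example}

\begin{thebibliography}{FMP}
\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.
\bibitem[FM]{FM} B. L. Fridman, D. Ma, \emph{Perturbation of domains and automorphism groups}, arXiv:math/0212005.
\bibitem[FMP]{FMP} B. L. Fridman, D. Ma, E. A. Poletsky, \emph{Upper semicontinuity of the dimensions of automorphism groups of domains in $\CC^n$}, Amer. J. Math. \textbf{125} (2003), 289--299. Numbering as in arXiv:math/0210292.
\bibitem[FP]{FP} B. L. Fridman, E. A. Poletsky, \emph{Upper semicontinuity of automorphism groups}, Math. Ann. \textbf{299} (1994), 615--628.
\bibitem[GK]{GK} R. Greene, S. G. Krantz, \emph{Normal families and the semicontinuity of isometry and automorphism groups}, Math. Z. \textbf{190} (1985), 455--467.
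\bibitem[GKR]{GKR} K. Grove, H. Karcher, E. A. Ruh, \emph{Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems}, Math. Ann. \textbf{211} (1974), 7--21.
\bibitem[Hu]{Hu} D. Husemoller, \emph{Fibre Bundles}, 3rd ed., Springer, 1994.
\bibitem[IW]{IW} E. In\"on\"u, E. P. Wigner, \emph{On the contraction of groups and their representations}, Proc. Nat. Acad. Sci. USA \textbf{39} (1953), 510--524.
\bibitem[Ka]{Ka} D. Kazhdan, \emph{On $\eps$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.
\bibitem[Ma]{Ma} D. Ma, \emph{Upper semicontinuity of isotropy and automorphism groups}, Math. Ann. \textbf{292} (1992), 533--545.
\bibitem[MZ]{MZ} D. Montgomery, L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.
\bibitem[Na]{Na} R. Narasimhan, \emph{Several Complex Variables}, University of Chicago Press, 1971.
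\bibitem[NSZ]{NSZ} J. N\'u\~nez-Zimbr\'on, J. Santos-Rodr\'iguez, S. Zamora, \emph{Non-collapsed eGH convergence and dimension}, arXiv:2509.22821.
\bibitem[Sh]{Sh} B. Shiffman, \emph{On the removal of singularities of analytic sets}, Michigan Math. J. \textbf{15} (1968), 111--120.
\bibitem[Za]{Za} S. Zamora, \emph{Convergence of symmetries: nilpotency, dimension, and perfectness}, arXiv:2608.30990.
\end{thebibliography}
\end{document}
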